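# Crystalline Solutions of the Quark Dyson–Schwinger Equation at High Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motta, Bernhardt, Buballa and Fischer found numerically that massless quark matter in a rainbow-ladder model of QCD is unstable against spatial modulations next to the first-order chiral transition. We prove that the same model has an inhomogeneous region extending to infinite chemical potential $\mu$, for every quark mass and coupling strength. The complete stability condition, with dressed quarks and all Dirac structures, converges as $\mu\to\infty$ to an eigenvalue problem in 1+1 dimensions. It signals an instability at wave number $2\mu$ below a temperature $T_\infty>0$, which we bound explicitly. In a strip below $T_\infty$ we construct exact periodic solutions of the Dyson–Schwinger equation and show that their free energy is lower than that of the homogeneous solution.

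## I. Introduction

In dense matter the quark condensate need not be uniform. In mean-field models it can become periodic in space [2,3]. The simplest example is the chiral density wave (CDW), in which the scalar and pseudoscalar condensates rotate into each other. Whether this happens in QCD is open.

Dyson–Schwinger equations (DSEs) have been applied to this question in two ways. Müller, Buballa and Wambach solved them numerically with a CDW ansatz, and observed that at $T=0$ the wave seems to survive at arbitrarily large $\mu$ [4]. Motta, Bernhardt, Buballa and Fischer studied the stability of the homogeneous state, first with test functions [5,6] and then with an inhomogeneous chiral susceptibility [1]. The latter revealed an instability beyond the first-order line for $T\lesssim60$ MeV. That method requires massless quarks and does not produce the inhomogeneous solution. More recently, the functional renormalisation group has given numerical signs of a finite-momentum instability at intermediate scales [7].

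Analytic arguments exist at high density. Deryagin, Grigoriev and Rubakov found an Overhauser instability [8] at wave number $2\mu$ for weak coupling and large $N_c$ [9]. Screening removes it unless $N_c$ is very large [10,11]. Kojo, Hidaka, McLerran and Pisarski reduced the DSE with a confining kernel to 1+1 dimensions by neglecting transverse momenta [12]. We take the mechanism and the idea of the reduction from these works, which treat them at leading order without error control.

In this letter we control the reduction for the model of Ref. [1], at arbitrary coupling and quark mass. We then go beyond stability analysis and prove that a self-consistent crystal with lower free energy exists. To our knowledge this has not been proved before for a quark DSE with retarded gluon exchange in 3+1 dimensions. No numerical solution is used.

## II. Inhomogeneous Chiral Susceptibility in the Reduced Model

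Refs. [1,6] use the infrared Qin–Chang interaction [13], of strength $D$ and width $w$. In units $w=1$, and including the colour factor, it is

$$
D_{\mu\nu}(l)=d(l^2)P^T_{\mu\nu}+\Big(1+\frac{m_g^2}{l^2}\Big)d(l^2+m_g^2)P^L_{\mu\nu},\qquad d(l^2)=8\pi^2\kappa\,e^{-l^2}.\tag{1}
$$

Here $P^{T}$ and $P^L$ are the magnetic and electric projectors, $m_g^2=\frac{16}{5}(T^2+6\mu^2/5\pi^2)$, and $\kappa=4D/3w^2$. The values $w=600$ MeV and $D=1\,\mathrm{GeV}^2$ used there give $\kappa=100/27$. We allow any $\kappa>0$.

We first analyse the 1+1 dimensional model that will emerge at the Fermi surface. Let $p=(\omega,\xi)$, where $\omega$ is a fermionic Matsubara frequency and $\xi$ is the distance from the surface. Write $\int_p=T\sum_\omega\int d\xi$. The model is of Eliashberg type [14]:

$$
g^{-1}=i\omega+\xi-\sigma,\qquad \sigma=\mathcal Ug=\int_{p'}u(p-p')\,g(p'),\tag{2}
$$

$$
u(l_4,\zeta)=\int\!\frac{d^2l_\perp}{(2\pi)^3}\,d(l^2)\,t=\kappa e^{-l_4^2}E(\zeta),\qquad E(\zeta)=\int_1^\infty\frac{d\tau}{\tau^2}e^{-\tau\zeta^2},\tag{3}
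$$

with $l^2=l_4^2+\zeta^2+l_\perp^2$ and $t=l_\perp^2/(l_\perp^2+\zeta^2)$. Note that $E\le e^{-\zeta^2}$ and $\int E=2\sqrt\pi/3$.

Put $s=\operatorname{sgn}\omega$ and $\hat g=isg=|g|e^{ia}$. We call $g$ physical if

$$g(-\omega,\xi)=g(\omega,\xi)^*=-g(\omega,-\xi),\qquad y:=\operatorname{Re}\hat g>0 .$$

Let $\mathcal U_\times$ be the part of $\mathcal U$ that connects frequencies of opposite sign. Since $u$ decreases with $|l_4|$, a bounded physical solution satisfies

$$
\operatorname{Re}\hat g^{-1}=|\omega|+(\mathcal U-2\mathcal U_\times)y\ \ge\ |\omega|.\tag{4}
$$

Hence $|g|\le1/|\omega|$, $\sigma$ is bounded and Lipschitz, and $|g|\le C/|p|$.

A modulation that couples $\xi$ to $-\xi$ has susceptibility $\chi=1+\mathcal U|g|^2\chi$. The leading eigenvalue of this equation is

$$\lambda(T)=\|\mathcal M\|_2,\qquad \mathcal M=|g|\,\mathcal U\,|g| .$$

Subscripts on norms refer to $L^2$, $L^4$ or $L^\infty$. The operator $\mathcal M$ is compact and has a positive kernel. By the Perron–Frobenius theorem $\lambda$ is simple, with a positive eigenfunction $\phi$ that is even in $\omega$ and decays rapidly.

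**Comparison kernels.** Let $\mathcal M[b]$ be $\mathcal M$ with $t$ in (3) replaced by a bounded, continuous, symmetric weight $b(p,p',t)\ge0$. It maps $L^\infty\to L^2\to L^\infty$, so

$$
\|\mathcal M[b]^j\|_\infty\le C\,\|\mathcal M[b]\|_2^{\,j-2}\qquad(j\ge2).\tag{5}
$$

With $c=\cos(\pi/4+|a|/2)\in(0,1/\sqrt2\,]$, and primes for values at $p'$, we will need

$$
b_1=t\,|\cos(a+a')|,\qquad b_2=t\,[1-2cc'\,\mathbb 1_{\omega\omega'<0}],\qquad b_3=|t-\epsilon| .
$$

For small $\epsilon>0$,

$$
\|\mathcal M[b_i]\|_2<\lambda,\qquad i=1,2,3.\tag{6}
$$

For $i=1,2$ this holds because $b_i\le t$, with strict inequality on a set of positive measure. For $i=3$, the identity $b_3=t-\epsilon+2(\epsilon-t)_+$ gives $\mathcal M[b_3]=\mathcal M-\epsilon\mathcal M[1]+o(\epsilon)$. First-order perturbation theory then lowers $\lambda$.

**The normal branch.** At high $T$, iteration of (2) is a contraction on physical functions with $|g|\le1/\pi T$, because $\|\mathcal U\|_\infty=O(T)$. In this regime $\lambda<1$.

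A bounded zero mode of the linearisation $1-g^2\mathcal U$ would give an $L^2$ zero mode of $1+\hat g\,\mathcal U\hat g$. The Hermitian part of the latter is at least $1-\|\mathcal M[b_1]\|_2$. By (6) and the Fredholm alternative, the linearisation is therefore invertible whenever $\lambda\le1$.

The implicit function theorem continues the solution analytically in $T$. Eq. (4) keeps it physical, and the bounds after (4) make the branch compact on bounded intervals away from $T=0$. It can thus be followed downwards as long as $\lambda\le1$, and slightly further.

**The branch must become unstable.** We show that $\lambda\le1$ implies

$$
T\ \ge\ 0.28\,\exp\Big[-\frac{4Z^2}{\pi\kappa}\Big],\qquad Z=1+\sqrt{1.35\,\kappa}.\tag{7}
$$

The right side is below $0.1$, so we may assume $T\le0.1$.

Cauchy–Schwarz in Fourier space gives, in the sense of quadratic forms,

$$
e^{-\tau(x-x')^2}\succeq\tau^{-1}\sqrt{\nu(2\tau-\nu)}\;e^{-\nu(x^2+x'^2)},\qquad 0<\nu<2\tau .
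$$

Apply this to both factors of $u$, with $\nu=\frac12$ and with $\nu=1$. The required integrals are $\int_1^\infty\tau^{-3}\sqrt{\tau-1/4}\,d\tau\ge1/\sqrt3$ and $\int_1^\infty\tau^{-3}\sqrt{2\tau-1}\,d\tau=\pi/4$. Since $u\succeq\psi(p)\psi(p')$ implies $\lambda\ge\int_p\psi^2|g|^2$, we obtain

$$
\int_pe^{-(p-q)^2}|g|^2\le\frac2\kappa\quad(q\in\mathbb R^2),\qquad \int_pe^{-2p^2}|g|^2\le\frac4{\pi\kappa}.\tag{8}
$$

Eq. (2) defines $\sigma(q)$ for all $q\in\mathbb R^2$. The first inequality in (8) gives

$$|\partial\sigma(q)|^2\le\frac2\kappa\int_p[\partial u(p-q)]^2e^{(p-q)^2}.$$

By Poisson summation, the frequency sums here equal the corresponding integrals up to a relative error below $10^{-8}$. We also have $\int E^2e^{\xi^2}d\xi\le2\sqrt\pi/3$ and

$$
\int E'^2e^{\xi^2}d\xi=4\sqrt\pi\int_1^\infty\!\frac{\ln x\,dx}{x^{3/2}(1+x)}=16\sqrt\pi\sum_{k\ge0}\frac{(-1)^k}{(2k+3)^2}<1.345\sqrt\pi .
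$$

Both $|\partial_\omega\sigma|^2$ and $|\partial_\xi\sigma|^2$ are therefore below $1.35\kappa$. As $\operatorname{Im}\sigma$ is odd in $\omega$ and $\operatorname{Re}\sigma$ is odd in $\xi$, it follows that $|g|^{-1}\le Z|p|$.

Finally, writing $e^{-2p^2}/p^2=\int_2^\infty d\tau\,e^{-\tau p^2}$ and applying Poisson summation again,

$$
\int_p\frac{e^{-2p^2}}{p^2}=\int_0^{1/8T^2}\!\frac{dx}{2x}\sum_{k\in\mathbb Z}(-1)^ke^{-k^2x}\ge\int_1^{1/8T^2}\!\frac{dx}{2x}(1-2e^{-x})\ge\ln\frac{0.28}{T}.
$$

We used that the sum is positive and that $\int_1^\infty e^{-x}dx/x<0.22$. The second inequality in (8) now gives (7).

**The limiting temperature.** Let $T_\infty$ be the lowest temperature down to which $\lambda\le1$ along the branch. It obeys (7). By analyticity, $\lambda>1$ on some interval $[T_\infty-\eta,T_\infty)$, and $\lambda<1$ above $T_\infty$ apart from at most finitely many points where $\lambda=1$.

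For an upper bound, $y\le1/\pi T$ gives

$$2\,\mathcal U_\times y\le\frac{4\kappa}{3\sqrt\pi}\sum_{j\ge1}e^{-4\pi^2T^2j^2}.$$

If this is below $\pi T$, Eq. (4) yields $\mathcal M(y/|g|)<y/|g|$, and pairing with $\phi$ shows $\lambda<1$. For $\kappa=100/27$ the condition holds for all $T\ge0.2$. With the parameters of Ref. [1],

$$
4.5\ \text{MeV}<T_\infty<120\ \text{MeV}.\tag{9}
$$

## III. QCD

### A. Exact stability condition and main result

Set $G=S\gamma_4$, $\beta=\gamma_4$ and $\alpha_\mu=i\gamma_4\gamma_\mu$, and absorb $Z_2$ into the quark propagator $S$. The rainbow DSE reads

$$
G^{-1}=G_0^{-1}-\mathcal D[G],\qquad G_0^{-1}=i\omega-\mu+\vec\alpha\cdot\vec p+\beta m,\tag{10}
$$

where $\mathcal D[G](x,x')=D_{\mu\nu}(x-x')\,\alpha_\mu G(x,x')\alpha_\nu$. It is the stationarity condition of the two-particle irreducible free energy

$$\Omega=\operatorname{Tr}\big[\ln G-G_0^{-1}G+\tfrac12G\,\mathcal D[G]\big].$$

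The trace is taken per unit volume, colour and flavour. We consider static propagators with $G(-\omega)=G(\omega)^\dagger$. As in Ref. [1], a homogeneous solution means an isotropic combination of $1$, $\vec\alpha\cdot\hat p$ and $\beta$.

Let $\bar G$ be a homogeneous solution. A source $\Gamma_0e^{i\vec Q\cdot\vec x}$ changes $G^{-1}$ by a vertex $\Gamma$ that obeys the ladder Bethe–Salpeter equation

$$
\Gamma=\Gamma_0+\mathcal D[\bar G_+\Gamma\bar G_-].\tag{11}
$$

The subscripts denote evaluation at $k_\pm=(\omega,\vec k\pm\vec Q/2)$. For $\Gamma_0=\beta$ this is the inhomogeneous chiral susceptibility, and it needs no chiral rotation.

Eq. (14) of Ref. [1], where $q=Q/2$, keeps only the scalar part of $\Gamma$ and evaluates the dressing functions at $k$. We make neither approximation. Indeed, even at $m=0$ the chiral rotation turns $S(k)$ into $S(k\pm q)$ on the two eigenspaces of $\gamma_5\tau_3$, so it also shifts the dressing functions.

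We will see that $\hat G=is\bar G$ has a positive Hermitian part, and hence a principal square root. Define

$$RY=\hat G^{1/2}Y\hat G^{1/2},\qquad K=-R\mathcal DR,\qquad G=\bar G+RY .$$

Then $G=-is\,\hat G^{1/2}(1+isY)\hat G^{1/2}$. The DSE and the free-energy difference become, exactly,

$$
Y(1+isY)^{-1}=KY,\qquad \Delta\Omega=\operatorname{Tr}\big[\ln(1+isY)-isY-\tfrac12YKY\big].\tag{12}
$$

The restriction $K_Q$ of $K$ to wave vector $\vec Q$ has the same non-zero spectrum as the kernel of (11). It is compact on $L^2$ and on $L^\infty$, since $D_{\mu\nu}$ is integrable and $\bar G$ vanishes at infinity.

Let $\theta$ be the reflection $\omega\to-\omega$. The indices $e$ and $o$ denote even and odd parts under $\theta$. We have $K_Q^\dagger=\theta K_Q\theta$, and the quadratic part of $\Delta\Omega$ is built from $\langle Y,\theta(1-K_Q)Y\rangle$.

Even $Y$ are Hermitian and odd $Y$ are anti-Hermitian. Following the saddle-point prescription of Ref. [6], we maximise over the latter. If $K_{oo}<1$, this leaves the Hessian

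$$
\mathcal H_Q=1-K_{ee}+K_{oe}^\dagger(1-K_{oo})^{-1}K_{oe}.\tag{13}
$$

It is the Schur complement of $1-K_Q$, so it is singular exactly when Eq. (11) is.

**Theorem.** Fix $\kappa>0$ and $m\ge0$. There is $\eta>0$ such that the following holds on every interval $I=[T_\infty-\eta,T_1]$ with $T_1>T_\infty$.

**(a)** For large $\mu$, the high-temperature homogeneous solution continues to a solution $\bar G$ on $I$. No homogeneous solution that stays bounded as $\mu\to\infty$ generates a mass dynamically.

**(b)** Uniformly on $I$,

$$
\lim_{\mu\to\infty}\ \inf_Q\ \inf\operatorname{spec}\mathcal H_Q=1-\lambda(T).\tag{14}
$$

The same limit is reached at $Q=2\mu$ by a modulation of $\langle\bar\psi\psi\rangle$, whereas $\mathcal H_0$ stays positive.

**(c)** For every $T\in[T_\infty-\eta,T_\infty)$ and all sufficiently large $\mu$, Eq. (11) is singular at a real wave number $Q_*=2\mu+O(1)$. For suitable $Q$ just below $Q_*$, the DSE (10) has a non-uniform solution of period $2\pi/Q$ with $\Delta\Omega<0$. For $m=0$ it can be chosen to be a CDW.

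By (6), after decreasing $\eta$ there is $\gamma<1$ with $\|\mathcal M[b_i]\|_2\le\gamma$ on $I$. Below, $o(1)$ refers to $\mu\to\infty$ and is uniform in $T\in I$ and in $Q$.

### B. The homogeneous solution

Put $\xi=|\vec p|-\mu$ and $\Lambda=(1+\vec\alpha\cdot\hat p)/2$. We use three facts.

1. The electric part of (1) has $L^1$ norm $O(m_g^2e^{-m_g^2})$. By Young's inequality, its contribution to $\mathcal D$ is $o(1)$ in all norms used here.

2. We have $\Lambda\alpha_i\Lambda=\hat p_i\Lambda$ and $\Lambda\beta\Lambda=0$. Also $\|\Lambda(\vec p)-\Lambda(\vec p\,')\|\le|\vec l|/|\vec p|$, where $l=p-p'$. For $|\vec p|\ge\mu/2$, a vertex $\alpha_i$ between projectors can thus be replaced by $n_i$, where $\vec n$ is the unit vector along $\vec p+\vec p\,'$. The error is $O(|\vec l|/\mu)$, which is integrable against $d$. Momenta $|\vec p|<\mu/2$ always come with a factor $g=o(1)$.

3. Write $\vec l^{\,2}=(\xi-\xi')^2+\rho^2$. On radial functions, $d^3p'=\pi(|\vec p\,'|/|\vec p|)\,d\xi'\,d\rho^2$. Moreover $t:=\vec n\cdot P^T\vec n$ tends to $\rho^2/\vec l^{\,2}$ as $|\vec p|\to\infty$. By dominated convergence, the angular integral of $d\,t$ converges in $L^1$ to $u$. The same argument applies with any weight $b$.

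Consider $\mathcal F(G)=(G_0^{-1}-\mathcal D[G])^{-1}$ on bounded homogeneous propagators. The block of $G_0^{-1}-\mathcal D[G]$ on the range of $1-\Lambda$ has an inverse of order $1/\mu$, and the off-diagonal blocks are bounded. Block inversion and facts 1–3 give

$$
\mathcal F(g\Lambda)=g\Lambda+o(1),\qquad \mathcal F'(g\Lambda)X=g^2\Lambda\,\mathcal D[X]\,\Lambda+o(1).
$$

Up to $o(1)$, the derivative maps into the multiples of $\Lambda$, on which it acts as $g^2\mathcal U$. Hence $1-\mathcal F'$ has a uniformly bounded inverse, by Sec. II. The second derivative is bounded in a fixed ball around $g\Lambda$. The Newton–Kantorovich theorem gives a locally unique solution, continuous in $T$, with

$$
\bar G=g\Lambda+o(1)\quad\text{in }L^\infty.\tag{15}
$$

Any two solutions obey $G_1-G_2=G_1\mathcal D[G_1-G_2]G_2$, and $\|\mathcal D\|=O(T)$ at high $T$. There, $\bar G$ is consequently the only solution with $\|G\|_\infty\le2/\pi T$.

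Since $P^T_{ij}\alpha_i\Lambda\alpha_j\ge0$, the argument for (4) shows $\operatorname{Re}\hat G^{-1}\ge|\omega|-o(1)$. The principal square root is continuous on matrices with non-negative Hermitian part. Therefore $\hat G^{1/2}=\hat g^{1/2}\Lambda+o(1)$.

Now take any homogeneous solution with $\|G\|_\infty\le C$, and let $B$ be the coefficient of $\beta$ in $G^{-1}$. The two eigenvalues of $G^{-1}$ have modulus at least $1/C$, and their sum is $2(i\omega-\mu)+O(1)$. Their product $\Delta$ thus obeys $|\Delta|\ge\mu/2C$. The $\beta$ component of (10) is the convolution equation $B=m-D_{\mu\mu}*(B/\Delta)$. It forces $B=m[1+O(1/\mu)]$, and in particular $B\equiv0$ for $m=0$. This proves (a).

### C. The instability

Let $\Pi Y=\Lambda_+Y\Lambda_-$. Facts 1 and 2 give

$$K_Q=\Pi\ell_Q\Pi+o(1),\qquad [\Pi,\ell_Q]=o(1)$$

on $L^2$ and $L^\infty$. Here $\ell_Q$ has the scalar kernel

$$
\ell_Q(k,k')=-r(k)\,r(k')\,d(l^2)\;\vec n_+\!\cdot P^T(l)\,\vec n_-,\qquad r=\hat g_+^{1/2}\hat g_-^{1/2}.\tag{16}
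$$

Let $M[b]$ be the 3+1 dimensional operator with kernel $|g||g'|\,d\,b$, and put $M=M[t]$. The Schur test and fact 3 give, for fixed $j$,

$$\|M[b]\|_2^{\,j}\le\|M[b]^j1\|_\infty\le\|\mathcal M[b]^j\|_\infty+o(1).$$

Taking $j$ large and using (5), we conclude

$$
\|M[b]\|_2\le\|\mathcal M[b]\|_2+o(1).\tag{17}
$$

**All wave vectors.** Since $P^T\ge0$, Cauchy–Schwarz gives $|\ell_Q|\le\sqrt{M_+M_-}$, where $M_\pm=M(k_\pm,k'_\pm)$. Hence $\|\ell_Q\|_2\le\|M\|_2$ and $\|\,|\ell_Q|^j\|_\infty\le\|M^j\|_\infty$. For fixed $j$ this yields

$$
\|K_Q\|_2\le\lambda+o(1),\qquad\|K_Q^j\|_\infty\le C\lambda^j+o(1),\tag{18}
$$

with $C$ independent of $j$.

**Odd perturbations.** Write $r=|r|e^{i\psi}$, so that $\psi=(a_++a_-)/2$ is odd in $\omega$. For $\omega,\omega'>0$, let $d_1\ge d_2$ be the values of $d$ at $l_4=\omega-\omega'$ and $l_4=\omega+\omega'$. In the odd block, the phases and the factor $d$ in (16) combine to

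$$
(d_1-d_2)\cos\psi\cos\psi'-(d_1+d_2)\sin\psi\sin\psi' .
$$

The modulus of this expression is at most $d_1+d_2(1-2\cos\psi\cos\psi')$. Because $|a_\pm|<\pi/2$, we have $\cos\psi\ge c_\pm$ for both signs. The odd block is thus dominated pointwise by the even block of $\frac12(M[b_2]_++M[b_2]_-)$. So

$$
\|K_{oo}\|_2\le\gamma+o(1),\tag{19}
$$

and (13) is well defined. The same weight bounds $M$ on odd functions by $\gamma+o(1)$.

**Homogeneous perturbations.** At $Q=0$ we have $\ell_0=-e^{ia}Me^{ia}$. Its Hermitian part is dominated by $M[b_1]$, so

$$
\operatorname{Re}(1-K_0)\ge1-\gamma-o(1).\tag{20}
$$

In particular $\mathcal H_0>0$ and $(1-K_0)^{-1}$ is uniformly bounded.

**The unstable mode.** Take $\vec Q=2\mu\hat z$ and the even function

$$
Y=\phi(\omega,k_z)\,h(\vec k_\perp/\rho_0)\,\Lambda(\hat z)\beta,\tag{21}
$$

with $h\ge0$ smooth and compactly supported. At fixed $k$ and $\mu\to\infty$, we have $\xi_\pm\to\pm k_z$ and $\vec n_\pm\to\pm\hat z$. Since $\hat g(\omega,-\xi)=\hat g(\omega,\xi)^*$, it follows that $r\to|g|$. Also $\Pi Y\to Y$, because $\beta$ anticommutes with $\alpha_z$.

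The kernel (16) therefore tends to $|g||g'|\,d\,t$. For large $\rho_0$, the integral over $l_\perp$ turns this into $\mathcal M$. Choosing first $\rho_0$ and then $\mu$ large makes $\|K_QY-\lambda Y\|_2/\|Y\|_2$ arbitrarily small. In the limit $\operatorname{tr}(\beta RY)=2|g|\phi h\ge0$, so the mode modulates $\langle\bar\psi\psi\rangle$.

Inserting (21) in (13) gives the upper bound in (14). The lower bound follows from $\mathcal H_Q\ge1-K_{ee}$ and (18). This proves (b).

### D. The crystal

Fix $T\in[T_\infty-\eta,T_\infty)$ and take $\vec Q=Q\hat z$ with $Q\ge2\mu$. At least one of $|\vec k_\pm|$ is $Q/2$ or larger, so

$$
\|K_Q\|\le\frac{C}{Q-2\mu}+o(1).\tag{22}
$$

By (b), $\mathcal H_{2\mu}$ has a negative direction for large $\mu$. Let $Q_*$ be the supremum of the $Q$ for which $\mathcal H_Q$ has one. Then $Q_*=2\mu+O(1)$ by (22). By continuity and compactness, $\mathcal H_{Q_*}\ge0$ has a finite-dimensional kernel $V\neq\{0\}$. This is the singularity claimed in (c).

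**Reduction to finitely many amplitudes.** Periodic operators $Y$ have harmonics $Y_j$ of wave number $jQ$, with $Y_{-j}(\omega)=Y_j(-\omega)^\dagger$. They form a Banach algebra under the norm $\sum_j(\|Y_j\|_2+\|Y_j\|_\infty)$. On it, both expressions in (12) are analytic near $Y=0$. After rescaling the $z$ coordinate by $Q$, the algebra is fixed and $K$ is norm-continuous in $Q$.

Zero modes of $1-K_Q$ in $L^2$ are bounded. Indeed, $K_Q$ is the sum of an operator from $L^2$ to $L^2\cap L^\infty$ and one of arbitrarily small norm on both spaces.

At $Q_*$, the operator $1-K$ is invertible on the complement of $V$ in the following sectors:

- on $j=0$, by (20);
- on $|j|\ge2$, where $K=o(1)$ by (22);
- on the orthogonal complement of $V$ in $j=\pm1$, by (13) and (19).

The Fredholm alternative transfers these statements from $L^2$ to $L^2\cap L^\infty$.

For $Q$ near $Q_*$, we solve the projected equation for all components outside $V$ by the implicit function theorem. Substitution in $\Delta\Omega$ gives a function $f(\,\cdot\,;Q)$ on $V$ whose critical points solve the full DSE. The quadratic part of $f$ is the minimum of $\langle Y,\mathcal H_QY\rangle$ over the even components orthogonal to $V$. It has a negative direction whenever $\mathcal H_Q$ does.

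At $Q_*$, each element of $V$ is the even part of a zero mode $Y$ of $1-K_{Q_*}$. Let $X$ be the periodic operator with first harmonic $Y$, its conjugate harmonic $-1$, and no others. Expanding (12),

$$
\Delta\Omega=\operatorname{Tr}\big[\tfrac12Y(1-K)Y-\tfrac{is}3Y^3-\tfrac14Y^4+\dots\big].
$$

The quadratic term of $f$ vanishes, and so does the cubic one, since three harmonics $\pm1$ cannot sum to zero. The second-order correction to $X$ is $(1-K)^{-1}v$, where $v=isX^2$ has harmonics $0$ and $\pm2$. The leading term of $f$ is therefore

$$
f_4=-\tfrac12\operatorname{Tr}\,v\big[(1-K)^{-1}-\tfrac12\big]v.\tag{23}
$$

We now prove $f_4>0$. From here on, $o(1)$ refers to the joint limit $\mu\to\infty$, $T\to T_\infty$, in which $\lambda\to1$. This suffices, because we may decrease $\eta$ afterwards.

**Zero modes are almost even in $L^4$.** Put $N=(1+K_{Q_*})/2$ and $F_n=\frac12(1-\theta)N^n$. A zero mode satisfies $Y_o=F_nY$ for every $n$.

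By (18), $K_{Q_*}$ is an $L^2$ contraction up to $o(1)$. For a contraction, the binomial expansion gives

$$\|(1-K)N^n\|_2\le2^{1-n}\binom n{\lfloor n/2\rfloor}\le\frac2{\sqrt n}.$$

The Hermitian part of $K$ is $K_{ee}\oplus K_{oo}$. For $W=N^nW_0$ with $\|W_0\|_2=1$, Eqs. (18) and (19) then imply

$$
(1-\gamma)\|W_o\|_2^2\le\operatorname{Re}\langle W,(1-K)W\rangle+o(1)\le\frac2{\sqrt n}+o(1).
$$

Thus $\|F_n\|_2\le Cn^{-1/4}+o(1)$, while (18) gives $\|F_n\|_\infty\le C+o(1)$. Riesz–Thorin interpolation yields $\|F_n\|_4\le Cn^{-1/8}+o(1)$. As $n$ is arbitrary,

$$\|Y_o\|_4=o(1)\,\|Y\|_4 .$$

Define $v_0=isX_e^2$, which is odd. Hölder's inequality gives $\|v-v_0\|_2=o(1)\|Y\|_4^2$. The zeroth harmonic of $X_e^2$ is a sum of the two non-negative matrices $Y_eY_e^\dagger$ and $Y_e^\dagger Y_e$ at shifted momenta. Hence $\|v_0\|_2\ge\frac12\|Y_e\|_4^2$. Replacing $v$ by $v_0$ in (23) therefore costs only $o(1)\|v_0\|_2^2$.

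**Sign of the quartic term.** For odd $v_0$ we have $\operatorname{Tr}(v_0W)=-\langle v_0,W\rangle$. With $W=(1-K)^{-1}v_0$, Eq. (23) becomes

$$
f_4=\tfrac14\big(\|W\|_2^2-\|KW\|_2^2\big)+o(1)\|v_0\|_2^2.\tag{24}
$$

On the harmonics $\pm2$ we have $K=o(1)$, and they contribute a quarter of their squared norm, up to $o(1)$. It remains to treat the zeroth harmonic.

The Gaussian $d$ is positive definite, so $M[1]\ge0$ as an operator. Thus $-M\le\epsilon M[1]-M$, and the latter kernel is dominated by $M[b_3]$. By (17), $M\ge-\gamma-o(1)$.

Clipping the spectrum of $\Pi M\Pi$ by $o(1)$, we may therefore replace $K_0$ by $-e^{ia}M'e^{ia}$. Here $M'$ is self-adjoint and commutes with $\theta$. Its spectrum lies in $[-\gamma,1]$, and its norm on odd functions is at most $\gamma$.

Put $x=e^{ia}W$. Then $v_0=\cos a\,(1+M')x-i\sin a\,(1-M')x$. Since $v_0$ and $a$ are odd,

$$
v_0=\cos a\,(1+M')x_o-i\sin a\,(1-M')x_e .
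$$

So $\|v_0\|_2\le2\|x_o\|_2+\|(1-M')x_e\|_2$. On the other hand, $1-\nu^2\ge\frac12(1-\gamma)(1-\nu)^2$ for $\nu\in[-\gamma,1]$. Therefore

$$
\|x\|_2^2-\|M'x\|_2^2\ge\frac{1-\gamma}2\Big(\|x_o\|_2^2+\|(1-M')x_e\|_2^2\Big)\ge\frac{1-\gamma}{10}\|v_0\|_2^2 .
$$

Adding the harmonics in (24), we find

$$
f_4\ge\Big[\frac{1-\gamma}{40}-o(1)\Big]\|v_0\|_2^2>0.\tag{25}
$$

**Completion of the proof.** By (25), $f(\,\cdot\,;Q_*)$ is positive on a small sphere in $V$. By continuity, it stays positive there for $Q$ near $Q_*$.

There are $Q<Q_*$, arbitrarily close to $Q_*$, for which $\mathcal H_Q$ has a negative direction. For these, $f$ attains a negative minimum inside the sphere. The minimiser is an exact periodic solution of (10) with a non-zero first harmonic and $\Delta\Omega<0$.

For $m=0$, both $\bar G$ and $\alpha_\mu$ commute with $\gamma_5$. We may then work in the subalgebra in which $Y_0$ preserves chirality, $Y_1$ maps left- to right-handed quarks, $Y_{-1}$ does the reverse, and all other harmonics vanish. This subalgebra is invariant under $K$ and contains a chiral projection of (21), so the whole construction applies within it. The solution is invariant under a translation combined with a chiral rotation. It is a CDW, and opposite signs of $\vec Q$ for the two flavours give the usual $\tau_3$ structure. This proves (c). ∎

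## IV. Conclusions

We have shown that the rainbow-ladder model of Ref. [1] has crystalline solutions in a half-infinite strip of the phase diagram. They have lower free energy than the homogeneous solution continued from high temperature, and no homogeneous solution with a dynamical mass competes with them. The instability boundary tends to a non-zero temperature that does not depend on the quark mass. Compared with Ref. [1], the result is analytic, uses the full linearised equation, holds away from the chiral limit, and supplies the self-consistent solution.

The theorem has limits. It does not quantify $\eta$ or the required size of $\mu$, so it does not test the triple point reported near 60 MeV. The bracket (9) is wide, although $T_\infty$ can be computed from Eq. (2) alone. We do not identify the global minimum of the free energy, nor the Dirac structure of the crystal for $m>0$. Homogeneous symmetric solutions disconnected from high temperature are not excluded. As in Ref. [1], diquark pairing is left out.

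Finally, the proof identifies what drives the effect. Only the electric part of (1) is screened, and the magnetic part sustains the wave at any density. If the $L^1$ norm of the whole interaction vanished as $\mu\to\infty$, then $K_Q$ would vanish at fixed $T$ and the plateau would disappear. This agrees with the role of screening found in Refs. [10,11], and it is why our theorem does not cover the screened kernel of Ref. [4]. The unscreened truncation produces a crystal at every coupling, so finding one there at very large $\mu$ is not by itself evidence for a crystal in QCD.
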